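\documentclass[prd,aps,twocolumn,amsmath,amssymb,nofootinbib]{revtex4}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\vo}{\mathcal{V}}
\newcommand{\MP}{M_{\rm P}}
\newcommand{\fa}{\mathfrak{a}}

\begin{document}

\title{Superheavy Neutralino Dark Matter from Two-Stage String Inflation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The existing string model of neutralino dark matter at $10^{10}$--$10^{11}$ GeV relies on an inflaton branching ratio of order $10^{-14}$, obtained by reheating a hidden sector. We show that gravitinos emitted by this sector raise the abundance by three to four orders of magnitude, and that the extra dilution this calls for drives the spectral index down to $n_{\rm s}\lesssim0.954$. We then construct a type IIB model with exact $R$-parity which needs neither a light hidden sector nor a small branching ratio. Blow-up inflation is followed by about ten e-foldings driven by a fibre modulus. We derive a lower bound on the resulting dilution without the slow-roll approximation, and an upper bound on the subsequent temperature which includes resonant Higgs production. The observed abundance can be reached for any branching ratio, and it fixes the number of e-foldings of the first stage independently of the later history. When string loops dominate the inflaton slope, this gives $0.964\lesssim n_{\rm s}\lesssim0.970$ and a neutralino mass near $10^{13}$ GeV. A mass near $10^{11}$ GeV is also viable if these loops are small.
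\end{abstract}

\maketitle

\section{Introduction}

A stable neutralino heavier than about 100 TeV is overproduced by thermal freeze-out \cite{GK}. String inflation usually places the superpartners far above this scale. With conserved $R$-parity, such a neutralino can therefore be the dark matter (DM) only if the early universe had an unusual history.

Allahverdi, Br\"ockel, Cicoli and Osi\'nski proposed such a history \cite{ABCO} in the Large Volume Scenario (LVS) \cite{LVS}. A blow-up modulus drives inflation \cite{CQ} and decays almost entirely into a hidden copy of the MSSM. A tiny fraction of its decays produces neutralinos, which the volume modulus later dilutes. The observed abundance follows for $m_\chi\sim10^{10}$--$10^{11}$ GeV. The same mechanism underlies the later study of decaying superheavy DM in \cite{Pheno}.

Three subsequent developments bear on this proposal. The tuning of the Higgs mass shortens the lifetime of the volume modulus, which weakens the dilution \cite{Hydra}. String loops generically dominate the slope of the blow-up potential \cite{LBI,Bansal}. Finally, the benchmark value $n_{\rm s}=0.9578$ of \cite{ABCO} now lies $3\sigma$ below the cosmic microwave background (CMB) result $n_{\rm s}=0.9682\pm0.0032$, and further from the value $0.9728\pm0.0029$ obtained with DESI \cite{CMB}.

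In this paper we first identify a channel, through gravitinos, which dominates DM production in the model of \cite{ABCO}. We then build a model which does not need any inflaton decay channel to be suppressed. The fibre modulus of a K3 fibration remains frozen during blow-up inflation and afterwards drives a short second inflation. This supplies a dilution of $10^9$--$10^{13}$, in terms of a ratio which is at most of order one for an oscillating modulus. The model accommodates the three developments above and raises the attainable DM mass by almost two orders of magnitude.

Several ingredients are known. The fibre potential comes from \cite{FI}. The fibre was combined with blow-up inflation as a curvaton in \cite{Curv}, and as a late-decaying modulus with TeV-scale DM in \cite{CSW}. Dilution by a late inflation was studied for DM in \cite{Late} and for LVS moduli in \cite{CPS}; see also \cite{InfCurv}. Links between relic dilution and $n_{\rm s}$ appear in \cite{Link}. To our knowledge, the gravitino obstruction, the two bounds (\ref{Dbound}) and (\ref{Tmax}), and the resulting DM model and its predictions are new.

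Sec.~\ref{S2} recalls the branching scenario and computes the gravitino contribution. Sec.~\ref{S3} treats a second inflation in general terms. Sec.~\ref{S4} presents the string model, Sec.~\ref{S5} its cosmology, and Sec.~\ref{S6} our conclusions and the remaining assumptions. App.~\ref{App} deals with the stability of the volume.

\section{Branching scenario and the gravitino portal}
\label{S2}

Let inflation end with energy density $\rho_{\rm end}$ at scale factor $a_{\rm end}$, and let $\rho_m\equiv\rho_{\rm end}(a_{\rm end}/a)^3$. We define $f$ as the fraction of this energy which ends up as neutralino rest mass, so that at late times $\rho_\chi=f\rho_m$. If each inflaton quantum $\sigma$ yields on average ${\rm Br}_\chi$ neutralinos, then:
\be
f={\rm Br}_\chi\,\frac{m_\chi}{m_\sigma}\leq1\,.
\label{fdef}
\ee
Suppose that a field lighter than $\chi$ later oscillates with energy density $D\rho_m$ and reheats the universe to a temperature $T_{\rm R}$. The observed abundance requires:
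\be
\frac{\rho_\chi}{s}\simeq\frac34\,\frac{f}{D}\,T_{\rm R}=4.4\times10^{-10}\ {\rm GeV}\,.
\label{abund}
\ee
A modulus which simply starts to oscillate with amplitude $Y_\phi\MP$ has $D\sim Y_\phi^2\lesssim1$. This is why \cite{ABCO} needs a very small $f$.

The benchmark of \cite{ABCO} has $m_\sigma=8.7\times10^{12}$ GeV, $m_{3/2}=7.1\times10^{11}$ GeV and $m_\chi=5.8\times10^{10}$ GeV. The inflaton couples to 12 hidden gauge bosons with strength $c_{\rm hid}/\MP$, where $c_{\rm hid}=514.7$, and ${\rm Br}_\chi=10^{-3}c_{\rm hid}^{-4}=1.4\times10^{-14}$. Its width is $12c_{\rm hid}^2m_\sigma^3/(64\pi\MP^2)=1.8\times10^6$ GeV. The hidden sector, with $g_*=228.75$, therefore reheats to $T_h=9.2\times10^{11}$ GeV. The direct neutralino yield, normalized to the hidden entropy, is:
\be
Y_\chi^{\rm br}=\frac{3T_h}{4m_\sigma}\,{\rm Br}_\chi=1.1\times10^{-15}\,.
\label{Ybr}
\ee

Since $T_h>m_{3/2}$, the hidden plasma also emits gravitinos. The gravitino width into either copy of the MSSM is \cite{Moroi}:
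\be
\Gamma_h=\frac{193}{384\pi}\frac{m_{3/2}^3}{\MP^2}=9.7\times10^{-3}\ {\rm GeV}\,.
\ee
By detailed balance, inverse decays produce gravitinos at a rate $2m_{3/2}^2T\,\Gamma_hK_1(x)/\pi^2$ per unit volume, where $x=m_{3/2}/T$ \cite{FreezeIn}. Half of them later decay into the visible sector and leave one neutralino each. Dividing by $s$ and integrating over $dt=x\,dx/H_1$ gives:
\be
Y_\chi^{3/2}=\frac12\,\frac{45}{\pi^4g_*}\,\frac{\Gamma_h}{H_1}\int_{x_0}^\infty x^3K_1(x)\,dx\,,
\label{portal}
\ee
where $H_1=1.0\times10^6$ GeV is the radiation-era Hubble rate at $T=m_{3/2}$. Scattering processes only add to this.

Inflaton decay is essentially complete at $x_0=2$. The integral is then $3.6$ and $Y_\chi^{3/2}=3\times10^{-11}$, which is $3\times10^4$ times (\ref{Ybr}). If we keep only $x>8$, where thermal masses are well below $m_{3/2}$, the integral is $0.11$ and the ratio is still $9\times10^2$. Both populations are diluted equally afterwards, so the benchmark overproduces DM by these factors.

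The energy transfer between the sectors was estimated in \cite{ABCO} to scale as $\MP^{-4}$. An on-shell gravitino reduces this to $\MP^{-2}$, and the geometric separation of the branes does not affect its coupling.

\section{Branching scenario with a second inflation}
\label{S3}

\subsection{Post-inflationary history}

We give up a small $f$ and look for a large $D$. Consider a field $u$ with a plateau potential $U(u)$ and a mass $m_u\ll H_{\rm inf},m_\chi$ at its minimum $u=0$. The history has four stages:

\vskip 1mm\noindent{\bf 1-} $\sigma$ drives inflation and generates the CMB perturbations, while $u$ is frozen at $u_i$.

\vskip 1mm\noindent{\bf 2-} $\sigma$ and the heavy moduli oscillate and redshift as matter, until $\rho_m$ falls below $U(u_i)$.

\vskip 1mm\noindent{\bf 3-} $u$ drives a second inflation, which dilutes the still undecayed $\sigma$ quanta.

\vskip 1mm\noindent{\bf 4-} $u$ oscillates. The $\sigma$ quanta, now a negligible component, decay and produce the DM. Finally $u$ decays and reheats the visible sector.

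\subsection{A lower bound on the dilution}
\label{S3b}

Set $\MP=1$ in this subsection. Assume that $U$ is positive, increasing and concave for $u\geq u_e$, and define:
\be
N_f\equiv\int_{u_e}^{u_i}\frac{U}{U'}\,du\,.
\ee
Let $v=-du/d\ln a$. The Friedmann equations give $3H^2+\dot H=U+\rho_m/2$. The field equation then becomes, with no approximation:
\be
H^2\frac{dv}{d\ln a}=\Big(U+\frac{\rho_m}{2}\Big)(\bar v-v)\,,\quad\bar v\equiv\frac{U'}{U+\rho_m/2}\,.
\label{veq}
\ee
At the end of stage 1 we have $v\simeq U'/\rho_{\rm end}$, so $0<v<\bar v$. By (\ref{veq}), $v$ cannot reach zero, and so $u$ decreases. Hence $U'$ grows while $U$ and $\rho_m$ fall, which makes $\bar v$ increasing. Since $dv/d\ln a=0$ at $v=\bar v$, the inequality $v\leq\bar v$ persists until $u=u_e$.

Writing $U_i=U(u_i)$, it follows that:
\be
v\,\frac{U}{U'}\leq\frac{U_i}{U_i+\rho_m/2}=\frac13\frac{d}{d\ln a}\ln\Big(1+\frac{2U_i}{\rho_m}\Big)\,.
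\ee
The left-hand side integrates to $N_f$. Thus $1+2U_i/\rho_m\geq e^{3N_f}$ when $u$ reaches $u_e$, and:
\be
\frac{\rho_u}{\rho_m}\bigg|_{u_e}\geq\frac{U(u_e)}{2U_i}\left(e^{3N_f}-1\right).
\label{Dbound}
\ee

From then on the ratio changes by a finite factor $C$, since $\rho_ua^3$ tends to a constant once the oscillations are harmonic. This factor is a positive continuous function of $v$ and $\rho_m/U$ at $u_e$. For $N_f\geq1$ and a bounded plateau these data lie in a compact set, so $C$ is bounded below independently of $u_i$. It is of order one if $u_e$ marks the end of slow roll.

Therefore $D\to\infty$ as $u_i\to\infty$. Moreover $D$ is continuous in $u_i$ and vanishes as $u_i\to0$. We conclude that (\ref{abund}) has a solution for every $f\in(0,1]$, and that the required $N_f$ grows at most like $\frac13\ln D$.

\subsection{Constraints from the CMB}

A longer dilution leaves fewer e-foldings $N_{\rm e}$ between horizon exit of the pivot scale $k_*$ and the end of stage 1. The usual relation tracks entropy through each epoch. Tracking the neutralino number instead removes all reference to those epochs.

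Set $a=1$ today and use the fact that $H$ is nearly constant during blow-up inflation. Then:
\be
k_*=a_{\rm end}e^{-N_{\rm e}}H_{\rm inf}\,,\quad\rho_{\rm DM,0}=3fH_{\rm inf}^2\MP^2a_{\rm end}^3\,.
\ee
Eliminating $a_{\rm end}$, with $k_*=3.20\times10^{-40}$ GeV and $\rho_{\rm DM,0}=9.7\times10^{-48}$ GeV$^4$, we find:
\begin{align}
N_{\rm e}&=\frac13\ln\frac{H_{\rm inf}\,\rho_{\rm DM,0}}{3fk_*^3\MP^2}\nonumber\\
&=33.17+\frac13\ln\frac{H_{\rm inf}}{10^9\,{\rm GeV}}-\frac13\ln f\,.
\label{Ne}
\end{align}
This holds for any number of moduli, any lifetimes and any later inflation. Its use is that $f$ is set by particle physics and enters only through a cube root inside the logarithm.

The benchmark of \cite{ABCO} has $H_{\rm inf}=5\times10^8$ GeV and $f=9.5\times10^{-17}$, which gives $N_{\rm e}=45.2$.\footnote{The general e-folding formula of \cite{ABCO}, evaluated with the tabulated durations of the two matter eras, also gives about 45. The table itself lists $47.4$. The gravitino contribution lowers either value by the same amount.} The gravitino contribution lowers this to $41.8$, or to $43.0$ with the conservative choice $x_0=8$. That model has $n_{\rm s}=1-2/N_{\rm e}$. Hence any further dilution which restores the abundance leads to $n_{\rm s}\lesssim0.954$, more than $4\sigma$ below the CMB value.

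\section{A string model with two stages of inflation}
\label{S4}

\subsection{The setup}

We take a type IIB compactification with K\"ahler moduli $T_i=\tau_i+{\rm i}c_i$ and volume:
\be
\vo=\sqrt{\tau_{\rm fib}}\,\tau_{\rm big}-\tau_{\rm vis}^{3/2}-\tau_{\rm inf}^{3/2}\,.
\ee
This is the geometry in the appendix of \cite{ABCO}, with a different brane configuration. The MSSM lives on the blow-up cycle $\tau_{\rm vis}$. The inflaton cycle supports only a D3-instanton, so there is no hot hidden sector, and $R$-parity is exact. The effective theory is:
\begin{align}
K&=-2\ln\Big(\vo+\frac{\xi}{2g_s^{3/2}}\Big)+K_{\rm loop}\,,\nonumber\\
W&=W_0+A_{\rm vis}e^{-\fa_{\rm vis}T_{\rm vis}}+A_{\rm inf}e^{-\fa T_{\rm inf}}\,,
\end{align}
with $\fa=2\pi$, plus an uplift to a Minkowski vacuum.

As in \cite{ABCO}, we model the stabilization of $\tau_{\rm vis}$ by a non-perturbative term and take the lightest superpartner to be a neutralino. Its mass is below $m_{3/2}$ by the usual LVS logarithm:
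\be
m_{3/2}=\sqrt{\frac{g_s}{8\pi}}\,\frac{W_0}{\vo}\,\MP\,,\qquad m_\chi\simeq0.1\,m_{3/2}\,.
\ee
The volume modulus $\phi$ and $\tau_{\rm vis}$ remain heavy during inflation (App.~\ref{App}).

\subsection{Potentials and mass spectrum}

Write $\tau\equiv\tau_{\rm inf}$, and trade $A_{\rm inf}$ for the position $\tau_0$ of the minimum through $\fa A_{\rm inf}\vo e^{-\fa\tau_0}=\frac34\sqrt{\tau_0}\,W_0$. For $\fa\tau_0\gg1$ the inflaton potential is \cite{CQ,LBI}:
\begin{align}
V={}&\frac{m_{3/2}^2\MP^2}{\vo}\Big[\beta-\frac{c_{\rm inf}}{\sqrt\tau}-3\sqrt{\tau_0}\,\tau\,e^{-\fa(\tau-\tau_0)}\nonumber\\
&\qquad\qquad+\tfrac32\tau_0\sqrt\tau\,e^{-2\fa(\tau-\tau_0)}\Big]\,,
\label{Vinf}
\end{align}
where $\beta\simeq\frac32\tau_0^{3/2}$ and $c_{\rm inf}>0$ is a loop coefficient. The canonical field is $\sigma=\sqrt{4/(3\vo)}\,\tau^{3/4}\MP$, and:
\be
H_{\rm inf}^2=\frac{\beta\,m_{3/2}^2}{3\vo}\,,\qquad m_\sigma=2\fa\tau_0\,m_{3/2}\,.
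\label{Hm}
\ee

At fixed volume, loops generate the fibre potential \cite{FI}:
\be
U=m_{3/2}^2\MP^2\Big[\frac{c_{\rm KK}}{\tau_{\rm fib}^2}-\frac{c_{\rm W}}{\vo\sqrt{\tau_{\rm fib}}}\Big]+{\rm const}\,,
\ee
with $c_{\rm KK}\sim g_s^2$. We omit a third term, of order $g_s^2\tau_{\rm fib}/\vo^2$ inside the bracket, which changes the slope by a few per cent in the range we use. The minimum is at $\langle\tau_{\rm fib}\rangle^{3/2}=4c_{\rm KK}\vo/c_{\rm W}$. The canonical field $u$ is given by $y\equiv e^{u/(\sqrt3\MP)}=(\tau_{\rm fib}/\langle\tau_{\rm fib}\rangle)^{1/2}$, and:
\be
U=\frac{m_u^2\MP^2}{4}\Big(3-\frac4y+\frac1{y^4}\Big),\quad m_u^2=\frac{c_{\rm W}\,m_{3/2}^2}{\vo\sqrt{\langle\tau_{\rm fib}\rangle}}\,.
\label{Ufib}
\ee
Thus $m_u\ll m_\chi$, and $u$ cannot decay into superpartners.

The potential (\ref{Ufib}) is concave for $y^3>4$, and:
\be
\frac{U}{\MP U'}=\frac{\sqrt3}{4}\,\frac{(y-1)(3y^2+2y+1)}{y^2+y+1}\,.
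\label{slope}
\ee
Slow roll ends at $y_e=1.70$, which lies in the concave region, so Sec.~\ref{S3b} applies. Integrating (\ref{slope}) gives $N_f=F(y_i)-F(y_e)$, where:
\begin{align}
F(y)=\tfrac34\Big[&3y-\ln y-\tfrac32\ln(y^2+y+1)\nonumber\\
&-\sqrt3\arctan\tfrac{2y+1}{\sqrt3}\Big]
\end{align}
and $F(y_e)=-0.06$. Since $U(y_e)/U_i>0.255$, the bound (\ref{Dbound}) becomes:
\be
D\geq\frac C8\left(e^{3N_f}-1\right).
\label{D8}
\ee

\subsection{Couplings and decay rates}
\label{S4c}

An unwrapped blow-up inflaton has a width of order $m_\sigma^3/(\vo\MP^2)$ and decays largely into the visible sector \cite{Hydra,LBI}. Three-body decays alone then give ${\rm Br}_\chi\sim10^{-3}$ \cite{ABCO}. Unsuppressed decays into gauginos give ${\rm Br}_\chi\sim1$ \cite{Gaugino}, and gravitinos and preheating \cite{Preheat} may contribute as well. We do not need to compute these channels. We use ${\rm Br}_\chi=1$ as a reference and allow the whole range from ${\rm Br}_\chi=10^{-3}$ to $f=1$.

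The volume modulus carries at most an energy $\rho_m$, a fraction $1/D$ of the total in stage 4. Its lifetime, and hence the enhancement found in \cite{Hydra}, has no effect on (\ref{abund}).

The fibre modulus reheats the visible sector through the mass of the light Higgs doublet $\Phi$. We write:
\be
m_H^2(u)=m_u^2\,h(u/\MP)\,,\quad h(0)=0\,,\quad g\equiv h'(0)\,,
\ee
and let $\bar g$ be an upper bound on $|h|$ and $|h'|$ along the trajectory.

A local sector has a K\"ahler metric $Z\propto\vo^{-2/3}$ at leading order, which is independent of $u$. Consider a correction $\delta\ln Z=\zeta/(\vo\sqrt{\tau_{\rm fib}})$, of the same form as the loop term which generates $c_{\rm W}$. It is homogeneous of degree $-2$ in the bulk moduli, whose F-terms are $F^i=2\tau_im_{3/2}$. The standard soft-mass formula \cite{BIM} gives:
\be
\delta m_H^2=-F^i\bar F^{\bar\jmath}\partial_i\partial_{\bar\jmath}\,\delta\ln Z=-6m_{3/2}^2\,\delta\ln Z\,.
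\ee
Hence $h=6(\zeta/c_{\rm W})(1-1/y)$ and $g=2\sqrt3\,\zeta/c_{\rm W}$, so a value $g\simeq4$ corresponds to $\zeta\simeq c_{\rm W}$. The effect of \cite{Hydra} adds to $h$ a term quadratic in $u$ near the minimum, which we estimate in App.~\ref{App}.

The widths into the four real Higgs components and into the two bulk axions \cite{CP} are:
\be
\Gamma_{\rm vis}=\frac{g^2m_u^3}{8\pi\MP^2}\,,\qquad\Gamma_{\rm DR}=\frac{5m_u^3}{96\pi\MP^2}\,.
\ee
With $g_*=106.75$ we obtain $T_{\rm R}\simeq0.54\sqrt{(\Gamma_{\rm vis}+\Gamma_{\rm DR})\MP}$. This is far below $m_u$, so thermal masses do not block the final decay. The amount of dark radiation is:
\be
\Delta N_{\rm eff}=\frac{43}{7}\Big(\frac{10.75}{g_*}\Big)^{1/3}\frac{\Gamma_{\rm DR}}{\Gamma_{\rm vis}}=\frac{1.19}{g^2}\,.
\ee
The bound $\Delta N_{\rm eff}<0.107$ \cite{Neff} holds for $g\geq3.4$.

\subsection{Consistency of the branching scenario}
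\label{S4d}

We must check that stage 4 does not regenerate neutralinos. The perturbative maximum temperature is not sufficient for this, because the Higgs mass changes sign as $u$ oscillates and production can be tachyonic or resonant \cite{AFLR}. We shall bound the energy transfer without solving that dynamics.

Below the superpartner scale the visible sector is the Standard Model with potential $m_H^2|\Phi|^2+\lambda|\Phi|^4$. We assume $\lambda>0$, neglect running, and take $\Phi$ to be conformally coupled. A different curvature coupling of order one changes $\bar g$ by an amount of order one.

In conformal time $\eta$, the rescaled fields obey flat-space equations whose only explicit time dependence is $M=a^2m_H^2$. Let $E$ be their mean energy density and $X=\langle|a\Phi|^2\rangle$, so that:
\be
\frac{dE}{d\eta}=X\,\frac{dM}{d\eta}\,.
\ee
The kinetic, gradient and gauge energies, and those of fermionic excitations, are non-negative. Also $\langle|a\Phi|^4\rangle\geq X^2$. Hence $E\geq\lambda X^2+MX$, or:
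\be
G\equiv E+\frac{M^2}{4\lambda}\geq\lambda\Big(X+\frac{M}{2\lambda}\Big)^2\,.
\ee
Differentiating $G$ gives:
\be
\frac{dG}{d\eta}=\Big(X+\frac{M}{2\lambda}\Big)\frac{dM}{d\eta}\leq\sqrt{\frac G\lambda}\,\Big|\frac{dM}{d\eta}\Big|\,.
\label{Gineq}
\ee
The Friedmann equation implies $|du/d\ln a|\leq\sqrt6\MP$. Therefore $|dM/d\ln a|\leq(2+\sqrt6)\,\bar g\,m_u^2a^2$.

Whatever stage 1 leaves behind belongs to the diluted component $\rho_m$, and any neutralinos it makes are counted in $f$. We may thus start from the ground state, where $\sqrt G\leq|M|/(2\sqrt\lambda)$. Integrating (\ref{Gineq}), we find at all later times:
\be
\frac{\sqrt G}{a^2}\leq\frac{2+\sqrt6}{4}\,\frac{\bar g\,m_u^2}{\sqrt\lambda}\,.
\ee
The ground state energy is at least $-M^2/(4\lambda)$, so $G/a^4$ bounds the energy available for heating. Equating it to $\pi^2g_*T^4/30$ yields:
\be
T_{\rm max}\leq0.433\,\bar g^{1/2}\lambda^{-1/4}\,m_u\,.
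\label{Tmax}
\ee
This classical bound covers any amount of resonance and rescattering. Perturbative decays deposit an energy density of order $\Gamma_{\rm vis}H\MP^2\lesssim g^2m_u^4/(8\pi)$, which is smaller.

We now bound thermal production, writing $x=m_\chi/T$. The MSSM has 122 $R$-odd states, so $n_{\rm eq}\leq122\,(m_\chi T/2\pi)^{3/2}e^{-x}$. With the generous value $\langle\sigma_{\rm ann}v\rangle\leq m_\chi^{-2}$, the production rate per unit entropy is at most $1.3\,m_\chi e^{-2x}$.

The comoving entropy never decreases, so the time integral of this rate bounds the final yield. The time elapsed in stage 4 obeys $t\lesssim1/H\leq0.29\,\MP x^2/m_\chi^2$. With $x_m=m_\chi/T_{\rm max}$ we obtain:
\be
\frac{\rho_\chi^{\rm th}}{s}\lesssim0.4\,\MP\Big(x_m^2+x_m+\frac12\Big)e^{-2x_m}\,.
\ee
For $x_m\geq40$ this is less than $10^{-4}$ of the observed value. By (\ref{Tmax}), a sufficient condition is:
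\be
\bar g\leq\bar g_{\rm max}\equiv\sqrt\lambda\,\Big(\frac{m_\chi}{17.3\,m_u}\Big)^2\,.
\label{gmax}
\ee
Before thermalization, the quanta produced by $u$ have energies of at most order $\bar g^{1/2}m_u$, far below the threshold for superpartner pairs.

\section{Cosmology of the string model}
\label{S5}

\subsection{Inflationary observables and DM mass}

On the plateau the last term of (\ref{Vinf}) is negligible. Counting e-foldings $N$ backwards from the end of stage 1, the slow-roll equation is:
\be
w\equiv\frac{d\tau}{dN}=\frac{2c_{\rm inf}\vo}{3\beta\tau}+\frac{4\vo\sqrt{\tau_0\tau}}{\beta}(\fa\tau-1)\,e^{-\fa(\tau-\tau_0)}\,.
\label{w}
\ee
The scalar amplitude is $A_s=H_{\rm inf}^2/(2\pi\,d\sigma/dN)^2=2.1\times10^{-9}$. Using (\ref{Hm}), the volume cancels from this relation:
\be
m_{3/2}=\pi\sqrt{6A_s}\,\Big(\frac{\tau_*}{\tau_0}\Big)^{3/4}\frac{w_*}{\tau_*}\,\MP\,,
\label{m32}
\ee
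where $\pi\sqrt{6A_s}\,\MP=8.6\times10^{14}$ GeV and a star denotes horizon exit. The first slow-roll parameter is below $10^{-7}$, so:
\be
n_{\rm s}-1=2\,\frac{d}{dN}\ln\big(\tau^{-1/4}w\big)\,.
\ee
There are two regimes.

\vskip 1mm\noindent{\bf I. Small loop coefficient.} The field moves by a few units of $1/\fa$, and powers of $\tau$ in (\ref{w}) can be held fixed. Define $\nu=2\fa c_{\rm inf}\vo/(3\beta\tau_*)$. Then $e^{\fa\tau}$ obeys a linear equation with solution $e^{\fa\tau}\propto e^{\nu N}-1$. With $z=\nu N_{\rm e}$:
\be
\fa w_*=\frac{z}{N_{\rm e}(1-e^{-z})}\,,\quad n_{\rm s}=1-\frac{2}{N_{\rm e}}\,\frac{z}{e^z-1}\,.
\label{regI}
\ee
Comparing the first relation with (\ref{w}) fixes $\tau_*$. The data select $z\simeq1$, and (\ref{m32}) gives $m_\chi\simeq2\times10^{11}$ GeV. Corrections of order $1/(\fa\tau_*)$ shift $n_{\rm s}$ by about $0.002$ and can be absorbed into $c_{\rm inf}$.

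\vskip 1mm\noindent{\bf II. Loop domination.} The first term of (\ref{w}) dominates down to the point $\tau_e$ where the two terms are equal, and inflation ends soon after. With $q=\tau_e^2/\tau_*^2$:
\begin{align}
N_{\rm e}&=\frac{3\beta\tau_*^2(1-q)}{4c_{\rm inf}\vo}\,,\qquad\frac{w_*}{\tau_*}=\frac{1-q}{2N_{\rm e}}\,,\nonumber\\
n_{\rm s}&=1-\frac{5(1-q)}{4N_{\rm e}}\,.
\label{regII}
\end{align}
For $q\to0$ this is the model of \cite{LBI}. Now $n_{\rm s}$ is a prediction, because (\ref{Ne}) fixes $N_{\rm e}$.

For $H_{\rm inf}\simeq2\times10^{11}$ GeV, the range of ${\rm Br}_\chi$ in Sec.~\ref{S4c} gives $35\lesssim N_{\rm e}\lesssim39$. Taking $\tau_*\gtrsim10\tau_0$, so that $q\lesssim0.05$, we find:
\begin{align}
&0.964\lesssim n_{\rm s}\lesssim0.970\,,\nonumber\\
&m_\chi\simeq1.2\times10^{12}\,(1-q)\Big(\frac{\tau_*}{\tau_0}\Big)^{3/4}\ {\rm GeV}\,.
\label{pred}
\end{align}
Without the second inflation, loop blow-up inflation has $N_{\rm e}\simeq52$ and $n_{\rm s}\simeq0.976$ \cite{LBI,Bansal}. The dilution required by neutralino DM thus moves it from $2.5\sigma$ above the CMB value to the center of the allowed range. Our reference value $0.968$ lies $1.7\sigma$ below the CMB+DESI result.

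\subsection{Benchmark points}

Tab.~\ref{Tab} gives one point in each regime. All entries follow from the closed formulae above. The common inputs are:
\begin{gather}
g_s=0.02\,,\quad\tau_0=2\,,\quad\tau_{\rm vis}=45\,,\quad c_{\rm W}=0.1\,,\nonumber\\
g=4\,,\quad\lambda=10^{-3}\,,\quad{\rm Br}_\chi=1\,,
\end{gather}
so that $f=4.0\times10^{-3}$. Point I has $z=1$, and point II has $\tau_*=20$ and $\tau_e=4.6$.

For each point we solve (\ref{Ne}), (\ref{Hm}) and (\ref{m32}) together, which determines $W_0$ and $c_{\rm inf}$. We then obtain $D$ from (\ref{abund}). Finally we estimate $N_f$ and $y_i$ by saturating (\ref{D8}) with $C=1$. An error of one e-folding in this last step changes $y_i$ by about $0.5$ and leaves $N_{\rm e}$ and $n_{\rm s}$ unchanged.

\begin{table}[t]
\begin{tabular}{||c|c|c||}
\hline
 & I & II\\ \hline
$\vo$ & $3\times10^6$ & $2\times10^5$\\
$\langle\tau_{\rm fib}\rangle$ & 400 & 100\\
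$\tau_*$ & 6.1 & 20\\
$W_0$ & 102 & 181\\
$c_{\rm inf}$ & $5.8\times10^{-8}$ & $1.6\times10^{-4}$\\ \hline
$m_\sigma$ & $5.9\times10^{13}$ & $1.6\times10^{15}$\\
$m_{3/2}$ & $2.3\times10^{12}$ & $6.2\times10^{13}$\\
$m_\chi$ & $2.3\times10^{11}$ & $6.2\times10^{12}$\\
$m_\phi$ & $1.6\times10^{10}$ & $1.7\times10^{12}$\\
$H_{\rm inf}$ & $1.6\times10^9$ & $1.7\times10^{11}$\\
$m_u$ & $9.5\times10^7$ & $1.4\times10^{10}$\\
$T_{\rm R}$ & $2.6\times10^2$ & $4.6\times10^5$\\ \hline
$D$ & $1.8\times10^9$ & $3.1\times10^{12}$\\
$N_f$ & 7.8 & 10.3\\
$y_i$ & 6.9 & 8.3\\
$\bar g_{\rm max}$ & 600 & 20\\ \hline
$N_{\rm e}$ & 35.2 & 36.7\\
$n_{\rm s}$ & 0.967 & 0.968\\
$r$ & $4\times10^{-11}$ & $4\times10^{-7}$\\
$\Delta N_{\rm eff}$ & 0.07 & 0.07\\
$P_S/P_\zeta$ & $3\times10^{-9}$ & $4\times10^{-5}$\\ \hline
\end{tabular}
\caption{Two points with the observed DM abundance and scalar amplitude. Masses, $H_{\rm inf}$ and $T_{\rm R}$ are in GeV.}
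\label{Tab}
\end{table}

The assumptions of Sec.~\ref{S3} can now be checked.
\begin{itemize}
\item During stage 1, $U/V\lesssim2\times10^{-3}$ and $u$ moves by $N_{\rm e}U'/(3H_{\rm inf}^2)<0.01\MP$.
\item The inflaton width is at most about $10^{-2}$ GeV at point I and $3\times10^3$ GeV at point II. It lies far below $m_u$ and far above $\Gamma_{\rm vis}$, so $\sigma$ decays in stage 4.
\item At that time $n_\chi\langle\sigma_{\rm ann}v\rangle/H\leq3(f/D)H\MP^2/m_\chi^3<10^{-9}$, so annihilation is negligible.
\item The Higgs coupling of Sec.~\ref{S4c} has $\bar g\simeq\sqrt3\,g\simeq7$. The volume shift adds about 8 at point I and $0.5$ at point II. Both points satisfy (\ref{gmax}).
\end{itemize}

The initial fibre size $y_i^2\langle\tau_{\rm fib}\rangle$ is within a factor of about two of $\vo^{2/3}$ at both points. The compact space therefore starts out roughly isotropic. Even the extreme case $f=1$ only raises $y_i$ to about $9.2$ at point II.

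Since $u$ is light during stage 1, it acquires fluctuations $\delta u=H_{\rm inf}/2\pi$. They perturb the length of the second inflation by $\delta N=U\delta u/(\MP^2U')$, and hence produce a DM isocurvature perturbation $S=-3\,\delta N$. In terms of the tensor-to-scalar ratio $r=2H_{\rm inf}^2/(\pi^2A_s\MP^2)$:
\be
\frac{P_S}{P_\zeta}=\frac98\,r\,\Big(\frac{U}{\MP U'}\Big)^2_{u_i}\,.
\ee
The values in Tab.~\ref{Tab} are far below the Planck limit of $0.038$ for an uncorrelated mode \cite{Planck}. The contribution of $u$ to $P_\zeta$ is nine times smaller still, which justifies the single-field treatment of $n_{\rm s}$.

\section{Conclusions}
\label{S6}

We have shown that reheating a hidden sector does not keep the superheavy neutralino of \cite{ABCO} sufficiently rare, because gravitinos carry $R$-odd quanta into the visible sector. With the inflaton potential of that model, the CMB does not allow the extra dilution which this requires.

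A short inflation driven by a fibre modulus removes the need for such a suppression. The allowed branching ratio rises from $10^{-14}$ to order one, the hidden MSSM is no longer needed, and the lifetime of the volume modulus drops out. The model agrees with current bounds on $n_{\rm s}$, dark radiation and isocurvature. It covers the mass scale of \cite{ABCO} and extends it to about $10^{13}$ GeV, where the DM abundance implies the spectral index (\ref{pred}). A measurement of $n_{\rm s}$ clearly above $0.970$ would exclude this second regime at leading order in the loop expansion.

The construction is an effective supergravity model, and it has the following limitations.
\begin{itemize}
\item The abundance fixes $u_i$, which is an initial condition. Reproducing it within a factor of two requires $u_i$ to about one per cent. The value of $n_{\rm s}$ does not depend on this estimate.
\item The coupling $g$ depends on an uncomputed loop coefficient. A dependence of the Higgs K\"ahler metric on $u$ much stronger than the loop term of Sec.~\ref{S4c} would violate (\ref{gmax}).
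\item Point I needs a very small $c_{\rm inf}$, as does the model of \cite{ABCO}. At point II, $c_{\rm inf}$ is close to the estimate $(2\pi)^{-4}$ of \cite{Gao}, but the hierarchies between cycle sizes are only factors of about two.
\item We give no global Calabi-Yau embedding. Like \cite{ABCO}, we omit four-derivative $\alpha'^3$ terms \cite{CLW}. They would compete with the loop terms unless their coefficients are small, especially at point II.
\item At point II, a 125 GeV Higgs with $\lambda>0$ requires $\tan\beta\simeq1$ together with a top mass at the low end of its range or suitable threshold corrections \cite{GS}.
\item The baryon asymmetry must be generated during or after the second inflation.
\end{itemize}

\appendix
\section{Stability and shift of the volume}
\label{App}

We follow the method of \cite{CDMQ}. Integrating out $\tau_{\rm vis}$ leaves the potential $(m_{3/2}^2\MP^2/\vo)\big(\frac34\xi g_s^{-3/2}-\frac32\tau_{\rm vis}^{3/2}\big)$, with $\fa_{\rm vis}\tau_{\rm vis}\simeq\ln\vo+{\rm const}$. Let $\ell=\ln(\vo/\langle\vo\rangle)$ and linearize the last bracket in $\ell$. Add an uplift proportional to $\vo^{-2}$, require a Minkowski minimum at $\ell=0$, and include the inflationary plateau. The result is:
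\be
V(\ell)=V_1e^{-3\ell}\big(e^\ell-1-\ell+\delta\big)\,,
\ee
where:
\be
V_1=\frac{9\sqrt{\tau_{\rm vis}}\,m_{3/2}^2\MP^2}{4\fa_{\rm vis}\langle\vo\rangle}\,,\qquad\delta=\frac{2\fa_{\rm vis}\tau_0^{3/2}}{3\sqrt{\tau_{\rm vis}}}\,,
\ee
and $\delta$ is replaced by zero after stage 1. The canonical field is $\phi=\sqrt{2/3}\,\ell\MP$, so $m_\phi^2=3V_1/(2\MP^2)$.

Stationary points satisfy $3\ell-2(e^\ell-1)=3\delta$. A minimum therefore exists for $\delta<\ln\frac32-\frac13=0.072$. We take $\fa_{\rm vis}=2\pi/40$. Both benchmarks then have $\xi\simeq2(g_s\tau_{\rm vis})^{3/2}=1.7$ and prefactors $A_{\rm vis}$ and $A_{\rm inf}$ between 1 and 50. They give $\delta=0.044$ and $\ell=0.16$. We have neglected this shift, which changes the masses by about 20\% and $N_{\rm e}$ by about $0.1$.

The fibre potential also shifts the volume. At fixed $u$ it scales as $\vo^{-10/3}$, so:
\be
\ell=\frac{10\,U}{3V_1}=\frac{5\,U}{m_\phi^2\MP^2}\,.
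\ee
Following \cite{Hydra}, the tuned Higgs mass responds as $\delta m_H^2\sim c_{\rm loop}m_\chi^2\,\ell$, where $c_{\rm loop}$ is a loop factor. Since $U<\frac34m_u^2\MP^2$ along the trajectory, this contributes:
\be
|\delta h|\lesssim\frac{15}{4}\,c_{\rm loop}\,\frac{m_\chi^2}{m_\phi^2}\,,
\ee
with a similar bound on $|\delta h'|$. For $c_{\rm loop}=10^{-2}$ the right-hand side is 8 at point I and $0.5$ at point II. Condition (\ref{gmax}) would still hold at both points for $c_{\rm loop}=0.1$.

\end{document}
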